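\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bdim}{\operatorname{\mathbf{dim}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
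\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Semi-invariants of quivers and Frobenius splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Determinantal semi-invariants of a quiver define hypersurfaces in its
representation spaces. We consider intersections of such hypersurfaces in
positive characteristic. It is proven that, for an arbitrary quiver and
sufficiently large multiplicities, the hypersurfaces attached to distinct
simple objects of a perpendicular category are compatibly Frobenius split,
and that their intersection is a strongly $F$-regular complete
intersection. This applies to the nullcones of prehomogeneous dimension
vectors, and shows that over the complex numbers they have rational
singularities. For Dynkin quivers, multiplicities at least three suffice in
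every characteristic, and every orbit closure of codimension one is strongly
$F$-regular.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
If a representation space of an acyclic quiver contains an open orbit, then
its semi-invariants form a polynomial ring, whose generators were written as
determinants by Schofield \cite{Sc1}. Their common zero set is the nullcone.
Riedtmann and Zwara \cite{RZ1} showed that the nullcone is an irreducible
complete intersection once the indecomposable summands of the generic
representation have large enough multiplicities. For Dynkin quivers they
obtained the bound $3$, and the bound $2$ in type $A$ \cite{RZ2}. A related
result is the eventual irreducibility of determinants of linear matrix
pencils, due to Helton, Klep and Vol\v{c}i\v{c} \cite{HKV}.

The singularities of these zero sets are less well understood. In
characteristic zero, L\H{o}rincz \cite{Lo1} proved reducedness for large
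multiplicities. Using Bernstein--Sato polynomials, he also proved that the
singularities are rational in special cases, among them the hypersurfaces
for Dynkin quivers. In types $A$ and $D$ one has in addition the results of
Bobi\'nski and Zwara on orbit closures \cite{BZ}. In positive
characteristic, Kinser and Rajchgot found a Frobenius splitting compatible
with all orbit closures in type $A$ \cite{KR1}, and showed that in type
$D_4$ even the semi-invariant hypersurfaces need not admit a common
compatible splitting \cite[Section 8]{KR2}. Strong $F$-regularity is known
for rings of semi-invariants \cite{Ha1} and for certain collapsings of
homogeneous bundles \cite{Lo2}.

To our knowledge, it has remained open whether the nullcones of \cite{RZ1}
have rational singularities for a general quiver, and whether they are
Frobenius split or $F$-regular in positive characteristic. We answer these
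questions affirmatively.

\subsection{Main results}
Let $Q$ be a finite quiver and let $\kk$ be an algebraically closed field.
Unless stated otherwise, $\kk$ has characteristic $p>0$. We write $R_\bd$
for the space of representations of dimension vector $\bd$, and
$\langle\_,\_\rangle$ for the Euler form. A representation $V$ with
$\langle\bdim V,\bd\rangle=0$ defines a semi-invariant $c^V$ on $R_\bd$,
which vanishes at $M$ if and only if $\Hom_Q(V,M)\ne0$.

The following example is typical. Let $Q$ be of type $D_4$, with all arrows
pointing to the central vertex, and let $\bd=(2n;n,n,n)$. A point of $R_\bd$
is a triple of $2n\times n$ matrices, and the irreducible semi-invariants are
\begin{equation}\label{D4}
\det(X_1|X_2),\qquad \det(X_1|X_3),\qquad \det(X_2|X_3).
\end{equation}
For $n=1$ they vanish together in codimension two, which rules out a common
compatible splitting. For $n=2$ their zero set is still not an irreducible
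complete intersection. We will see that for $n\ge3$ there is a common
splitting, and that the zero scheme is strongly $F$-regular, whatever $p$ is.

In general, we fix representations $T_1,\dots,T_m$ whose direct sum $T$ is
sincere. We also fix pairwise non-isomorphic simple objects $V_1,\dots,V_r$
of the category
\[
{}^\perp T=\{V:\ \Hom_Q(V,T)=0=\Ext^1_Q(V,T)\}.
\]
For $\bd=\sum_i n_i\bdim T_i$, let $Z_\bd\subset R_\bd$ be the subscheme
defined by $c^{V_1},\dots,c^{V_r}$. If $Q$ is acyclic, $T$ is rigid and the
$V_j$ are all the simple objects, then $Z_\bd$ is the nullcone.

\begin{thm}\label{A}
There is an integer $N$ such that the following holds whenever all
$n_i\ge N$.
\begin{enumerate}
\item The space $R_\bd$ has a Frobenius splitting compatible with each of
the hypersurfaces $c^{V_j}=0$.
\item The scheme $Z_\bd$ is an irreducible, strongly $F$-regular complete
intersection of codimension $r$. In particular, it is reduced and normal.
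\end{enumerate}
\end{thm}

Neither $T$ nor the $V_j$ need be rigid here. Our proof gives no explicit
value of $N$, and the integer it produces depends on $p$, on the $T_i$ and
on the $V_j$. For Dynkin quivers a second method gives a uniform bound.

\begin{thm}\label{B}
Let $Q$ be a Dynkin quiver, and let $T$ be rigid with pairwise
non-isomorphic indecomposable summands $T_1,\dots,T_m$. Then Theorem \ref{A}
holds with $N=\min(r,3)$, and with $N=\min(r,2)$ in type $A$. In particular,
every orbit closure of codimension one is strongly $F$-regular.
\end{thm}

The bound $\min(r,3)$ cannot be lowered, see Example \ref{sharp}. Theorem
\ref{B} rests on the fact that an equivariant form of Frobenius splitting
passes through castling transforms (Theorem \ref{castling}). We make no
claim about arbitrary orbit closures.

Finally, reduction modulo a single prime gives the following.

\begin{cor}\label{C}
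Let $Q$ be acyclic and let $\kk$ have characteristic zero. If all $n_i$ are
sufficiently large, then $Z_\bd$ is a complete intersection with rational
singularities. In the situation of Theorem \ref{B}, the bounds stated there
suffice.
\end{cor}

\subsection{Outline of the paper}
Section \ref{general} collects what we need about semi-invariants, Frobenius
splittings and Steinberg modules.\\
In Section \ref{pencils} we split the determinants of linear pencils
evaluated at large matrices.\\
In Section \ref{large} we describe $Z_\bd$ outside a set of large
codimension and prove Theorem \ref{A}.\\
Section \ref{cast} treats castling transforms, and Section \ref{dynkin}
applies them to prove Theorem \ref{B}.\\
Section \ref{zero} contains the proof of Corollary \ref{C}.

\section{General facts on semi-invariants and Frobenius splittings}
\label{general}

\subsection{Determinantal semi-invariants}\label{SI}
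For representations $V$ and $M$, the map
\[
d^V_M:\bigoplus_{i}\Hom(V_i,M_i)\to\bigoplus_{\alpha:i\to j}\Hom(V_i,M_j),
\qquad (\varphi_i)\mapsto(M_\alpha\varphi_i-\varphi_jV_\alpha)
\]
has kernel $\Hom_Q(V,M)$ and cokernel $\Ext^1_Q(V,M)$; in this formula the
subscripts denote vertices. If $\langle\bdim V,\bd\rangle=0$, one puts
$c^V(M)=\det d^V_M$. An embedding $K\subset V$ induces a surjection
$\Ext^1_Q(V,M)\to\Ext^1_Q(K,M)$. The category ${}^\perp T$ is closed under
kernels, cokernels and extensions. If $K$ is a subrepresentation of one of
its objects, then $\Ext^1_Q(K,T)=0$, and so
\begin{equation}\label{gap}
K\notin{}^\perp T\quad\Longrightarrow\quad
\langle\bdim K,\bd\rangle=\sum_in_i\dim\Hom_Q(K,T_i)\ge\min_in_i .
\end{equation}

Suppose that $Q$ is acyclic, that $T$ is rigid and sincere, and that all
$n_i\ge1$. Then $V\mapsto c^V$ is a bijection from the isomorphism classes of
simple objects of ${}^\perp T$ to the irreducible semi-invariants on $R_\bd$
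up to scalars (\cite[Theorem 4.3]{Sc1}; see also \cite{DW}).

The universal quiver Grassmannian, which parametrizes points of $R_\bd$
together with a subrepresentation of dimension vector $\be$, has dimension
\begin{equation}\label{univ}
\dim R_\bd+\langle\be,\bd-\be\rangle ,
\end{equation}
see \cite[Section 3]{Sc2} or \cite[Section 2.2]{CFR}.

\subsection{Split polynomials}
Let $R$ be a vector space with coordinates $x_1,\dots,x_n$, and put
\[
\Delta=\Delta_x=\prod_{i=1}^n(-\partial_{x_i}^{\,p-1}).
\]
This operator sends $x^{pa}(x_1\cdots x_n)^{p-1}$ to $x^{pa}$ and kills all
other monomials. It is linear over $p$-th powers, its values are $p$-th
powers, and $\Delta\partial_{x_i}=0$. The Cartier operator maps $g\,dx$ to
$\Delta(g)^{1/p}dx$ and does not depend on the coordinates
\cite[Section 1.3]{BK}. Hence, for a birational change of variables $x=x(y)$
with Jacobian determinant $J$,
\begin{equation}\label{change}
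\Delta_x(g)=\Delta_y(J^{1-p}g).
\end{equation}

We call $f\in\kk[R]$ \emph{split} if $\Delta(f^{p-1}\sigma)=1$ for some
polynomial $\sigma$. By Fedder's criterion \cite{Fe}, this means that
$f^{p-1}\notin\fm_x^{[p]}$ for every point $x\in R$. For homogeneous $f$ it
suffices to check this at the origin.

A scheme is called strongly $F$-regular if all its local rings are; we refer
to \cite{HH1} for this notion. It holds for regular rings, implies normality,
and passes to localizations, polynomial extensions and direct summands. In a
reduced scheme, the locus where it fails is defined by the test ideal, which
is preserved by every $p^{-1}$-linear endomorphism of the structure sheaf
\cite{Sw}.

\begin{lem}\label{center}
Let $f=f_1\cdots f_r$ be split, and let $Z\ne\emptyset$ be the subscheme
defined by the $f_j$.
\begin{enumerate}
\item There is a Frobenius splitting of $R$ compatible with every
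hypersurface $f_j=0$, and $Z$ is a reduced complete intersection of
codimension $r$.
\item Let $C$ be an irreducible component of the locus where $Z$ is not
strongly $F$-regular, let $\fp\subset\kk[R]$ be its ideal, and let $x\in C$
be a general point. Then $f^{p-1}\fp\subset\fm_x^{[p]}$. If $E$ is any
complement of $T_xC$ in $R$, with linear coordinates $y_1,\dots,y_c$, then
the monomial $(y_1\cdots y_c)^{p-1}$ occurs in $f(x+y)^{p-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The splitting $g\mapsto\Delta(f^{p-1}\sigma g)^{1/p}$ preserves each ideal
$(f_j)$, and hence their sum. An ideal preserved by a splitting is radical.
If a prime $\mathfrak q$ of height less than $r$ contained all the $f_j$,
then in its local ring we would have
$f^{p-1}\in\mathfrak q^{r(p-1)}\subset\mathfrak q^{[p]}$, which is
impossible. This proves (1).

The preimage in $\kk[R]$ of the test ideal of $Z$ is preserved by
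$g\mapsto\Delta(f^{p-1}g)^{1/p}$. So it is radical, and it agrees with $\fp$
near $x$. There we get $f^{p-1}\fp\subset\fp^{[p]}\subset\fm_x^{[p]}$. On a
dense open subset of $C$, choose a regular sequence $z_1,\dots,z_c$
generating $\fp$. Then
\[
f^{p-1}\equiv h\,(z_1\cdots z_c)^{p-1}\pmod{\fp^{[p]}}
\]
for some function $h$. We have $h\notin\fp$ because $f$ is split, so
$h(x)\ne0$. The $z_i$ restrict to local parameters on $x+E$. Therefore
$f(x+y)^{p-1}$ is a non-zero element of the socle of
$\kk[y]/(y_1^p,\dots,y_c^p)$, and this socle is spanned by
$(y_1\cdots y_c)^{p-1}$.
\end{proof}

\begin{example}\label{minors}
Each diagonal of a generic rectangular matrix $Y$, running from northwest to
southeast, is the main diagonal of a square submatrix. Let $s(Y)$ be the
product of the determinants of these submatrices. For a diagonal term order,
the initial term of $s(Y)$ is the product of all the variables, so
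$\Delta(s(Y)^{p-1})=1$. This is the standard splitting of a space of
matrices, compare \cite{Kn}.
\end{example}

\subsection{Good filtrations and Steinberg modules}\label{good}
Let $G$ be a product of general or special linear groups. We use the
following facts from \cite[Chapters II.3, II.4]{Ja}. Modules with a good
filtration have no higher cohomology. They are closed under extensions and
tensor products, and under restriction to Levi subgroups and their derived
groups. Let $\nabla_\lambda$ denote the Schur functor of a partition
$\lambda$. By \cite{ABW}, the symmetric power $S^\ell(U\otimes W)$ has a
natural filtration, the Cauchy filtration, with factors
$\nabla_\lambda U\otimes\nabla_\lambda W$ for $|\lambda|=\ell$.

The $e$-th Steinberg module of $\GL(U)$ is $\nabla_{(p^e-1)\rho}U$, where
$\rho=(\dim U-1,\dots,1,0)$. The Steinberg module $\St_e$ of $G$ is the
tensor product of those of its factors. It is simple and is also a Weyl
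module. The module $\St_1$ remains simple over the Lie algebra of the derived
group. For every finite dimensional $G$-module $K$ we have
\begin{equation}\label{vanish}
H^1(G,\End(\St_e)\otimes K)=0\qquad\text{for }e\gg0 .
\end{equation}
Indeed, as soon as $(p^e-1)\rho+\mu$ is dominant for all weights $\mu$ of
$K$, the tensor identity and Kempf's vanishing theorem give a good filtration
of $\St_e\otimes K$. The use of Steinberg modules to construct equivariant
splittings is due to Mathieu \cite{Ma} and, in invariant theory, to
Hashimoto \cite{Ha1,Ha2}.

\section{Determinants of linear pencils}\label{pencils}

\subsection{Statement}
Let $\Gamma$ be a bipartite quiver, so that its vertices are divided into
sources $s$ and sinks $t$. For two representations $A$ and $M$ of $\Gamma$,
put
\[
L_A(M)=\sum_\alpha A_\alpha\otimes M_\alpha:\
\bigoplus_sA_s\otimes M_s\to\bigoplus_tA_t\otimes M_t .
\]
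Fix representations $T_1,\dots,T_m$ of $\Gamma$ with dimension vectors
$\bd^1,\dots,\bd^m$. Let $\cA$ be the full subcategory of those $A$ for which
all $L_A(T_i)$ are bijective. It is closed under images, kernels and
cokernels, so it is an abelian category in which every object has finite
length.

\begin{thm}\label{pencil}
Let $A=A^1\oplus\dots\oplus A^h$ be a direct sum of pairwise non-isomorphic
simple objects of $\cA$. There is an integer $N$ such that $\det L_A$ is
split on $R_\bd$ whenever $\bd=\sum_in_i\bd^i$ with all $n_i\ge N$.
\end{thm}

Throughout the section, $\bd$ denotes a non-negative integer combination of
the $\bd^i$. We put $G=\prod_x\GL(A_x)$ and
$\cR=\bigoplus_{\alpha:s\to t}\Hom(A_s,A_t)$, and regard $A$ as a point of
the $G$-module $\cR$.

\subsection{Multilinear covariants}
For each source $s$ introduce $d_s$ vector variables $u_a\in A_s$, and for
each sink $t$ introduce $d_t$ covector variables $\ve_b\in A_t^*$. If $D$ is
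the size of the square matrix $L_A(M)$, then $u$ and $\ve$ each have $D$
coordinates. Let $P_\bd$ be the space of polynomials in $(u,\ve)$ which are
homogeneous of degree $2(p-1)D$. By \eqref{change}, the surjection
$\Delta_{u,\ve}:P_\bd\to\kk$ is $G$-linear if $G$ acts on $\kk$ by the
character
\[
\chi_\bd(g)=\prod_t\det(g_t)^{(p-1)d_t}\prod_s\det(g_s)^{-(p-1)d_s}.
\]

For a finite dimensional $G$-module $X$, let $\cM_\bd(X)\subset\End(X)$ be
the linear span of the elements $\Delta_{u,\ve}\Phi(A,\dots,A)$, where
\[
\Phi\in\bigl(\End(X)\otimes(\cR^*)^{\otimes n}\otimes P_\bd\bigr)^G,
\qquad n\ge0 .
\]
These spaces have two evident properties.
\begin{itemize}
\item[(a)] Every $G$-linear map $\End(X)\to\End(X')$ sends $\cM_\bd(X)$ to
$\cM_\bd(X')$.
\item[(b)] We have $\cM_\bd(X)\,\cM_{\bd'}(X)\subset\cM_{\bd+\bd'}(X)$. To
see this, multiply $\Phi$ and $\Phi'$, using disjoint sets of variables and
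of tensor factors.
\end{itemize}

\begin{lem}\label{criterion}
If $\cM_\bd(\kk)\ne0$, then $\det L_A$ is split on $R_\bd$.
\end{lem}

\begin{proof}
By the first fundamental theorem for general linear groups \cite{DP}, the
invariants in $(\cR^*)^{\otimes n}\otimes P_\bd$ are spanned by complete
contractions. The hypothesis therefore gives arrows $\alpha_l$ and indices
$a_l,b_l$, for $1\le l\le n=(p-1)D$, such that
\begin{equation}\label{graph}
\Delta_{u,\ve}\prod_{l=1}^n\ve_{b_l}(A_{\alpha_l}u_{a_l})\ne0 .
\end{equation}
Put $F(y)=(y_1\cdots y_D)^{p-1}$. Formula \eqref{change} for a linear change
of variables gives
\[
\det L_A(M)^{p-1}=\Delta_uF(L_A(M)u),
\]
an identity also found in Glynn's work \cite{Gl}. Let $\partial_l$ be the
derivative with respect to the $(b_l,a_l)$ entry of $M_{\alpha_l}$. It sends
$L_A(M)u$ to the vector $w_l=A_{\alpha_l}u_{a_l}\otimes e_{b_l}$, which does
not depend on $M$. By Wilson's theorem, the derivative of $F$ in the
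directions $w_1,\dots,w_n$ equals $(-1)^D\Delta_\ve\prod_l\ve(w_l)$. Hence
$\partial_1\cdots\partial_n(\det L_A)^{p-1}$ is, up to sign, the non-zero
constant \eqref{graph}. The ideal $\fm_0^{[p]}$ is stable under derivations,
so it does not contain $(\det L_A)^{p-1}$.
\end{proof}

A \emph{covariant of weight $\bd$} is a polynomial map
$\varphi:\cR\to\End(X)$ such that
$\varphi(gA')=\chi_\bd(g)\,g\varphi(A')g^{-1}$. In positive characteristic it
need not come from a multilinear covariant. This defect disappears after
tensoring with a Steinberg module.

\begin{lem}\label{lift}
If $\varphi$ is a covariant of weight $\bd$, then
$\id\otimes\varphi(A)\in\cM_\bd(\St_e\otimes X)$ for $e\gg0$.
\end{lem}

\begin{proof}
We may assume that $\varphi$ is homogeneous, say of degree $n$. It is then an
invariant in the target of the surjection
\[
\End(X)\otimes(\cR^*)^{\otimes n}\otimes P_\bd\to
\End(X)\otimes S^n(\cR^*)\otimes\chi_\bd .
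\]
Tensor this map with $\End(\St_e)$. By \eqref{vanish}, applied to its kernel,
$\id\otimes\varphi$ lifts to an invariant.
\end{proof}

\subsection{Proof of Theorem \ref{pencil}}
Put $X=\bigoplus_xA_x=X^1\oplus\dots\oplus X^h$, where $X^l$ is the total
space of $A^l$. Let $H\subset G$ be the torus which scales the $X^l$
independently, so that $\End_H(X)=\prod_l\End(X^l)$. Put $T=\bigoplus_iT_i$
and $\bd^0=\bdim T$.

We first show that, for some $\mu$, every element of $\End_H(X)$ is the value
at $A$ of a covariant of weight $\mu\bd^0$. After a choice of bases in $T$,
the inverse $L_A(T)^{-1}$ is a block matrix whose blocks are maps
$A_t\to A_s$. Let $\Lambda\subset\End(X)$ be the algebra generated by these
blocks, the maps $A_\alpha$ and the projections onto the $A_x$. The
$\Lambda$-stable subspaces of $X$ are exactly the subobjects of $A$ in $\cA$,
and a $\Lambda$-linear map between them is a morphism of representations.
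Thus the $X^l$ are pairwise non-isomorphic simple $\Lambda$-modules, and the
density theorem gives $\Lambda=\End_H(X)$. Each word in the generators is the
value at $A$ of an equivariant rational map $\cR\to\End(X)$, whose
denominator is a power of $g(A')=\det L_{A'}(T)$. Now $g^{p-1}$ has weight
$\bd^0$ and $g(A)\ne0$. Multiplying finitely many words by a common power of
$g^{p-1}$ proves the claim.

By Lemma \ref{lift} we can fix one Steinberg module $Y=\St_e$ such that
\[
\id_Y\otimes\End_H(X)\subset\cM_{\mu\bd^0}(Y\otimes X),\qquad
\id_Y\in\cM_{\bd^i}(Y)\quad(1\le i\le m).
\]
For the second statement one uses the covariant
$A'\mapsto\det L_{A'}(T_i)^{p-1}$. The module $Y$ is polynomial, say of
degree $\ell$. It is a Weyl module and a Schur module, so there are
$G$-linear maps
\[
\iota:Y\hookrightarrow X^{\otimes\ell},\qquad
\pi:X^{\otimes\ell}\twoheadrightarrow Y .
\]

Let $N=\ell\mu$, and suppose that all $n_i\ge N$. The algebra
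$\End_H(X^{\otimes\ell})$ is spanned by the maps
$E_1\otimes\dots\otimes E_\ell$ with $E_l\in\End_H(X)$, composed with
permutations of the factors. We insert the $E_l$ one factor at a time, always
using the same copy of $Y$. Properties (a) and (b) then give
\[
\id_Y\otimes\End_H(X^{\otimes\ell})\subset\cM_\bd(Y\otimes X^{\otimes\ell}).
\]

Let $\tau$ exchange the two factors of $Y\otimes Y$. The linear form
\[
\End(Y\otimes X^{\otimes\ell})\to\kk,\qquad
\Psi\mapsto\tr\bigl(\tau\circ(\id\otimes\pi)\circ\Psi\circ
(\id\otimes\iota)\bigr)
\]
is $G$-invariant, and it sends $\id_Y\otimes E$ to
$\tr(\pi E\iota)=\tr(E\iota\pi)$. The algebra $\End_H(X^{\otimes\ell})$ is the
product of the endomorphism algebras of the weight spaces of $H$, so its
trace form is non-degenerate. Since $\iota\pi$ is a non-zero element of this
algebra, we have $\tr(E\iota\pi)\ne0$ for some $E$. By (a) we get
$\cM_\bd(\kk)\ne0$, and Lemma \ref{criterion} finishes the proof. \qed

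\section{Zero sets for large multiplicities}\label{large}

We return to the situation of Theorem \ref{A}. Put $V=\bigoplus_jV_j$,
$f_j=c^{V_j}$ and $f=f_1\cdots f_r$. We take the $n_i$ so large that
$\bd\ge\bdim V$; then $Z_\bd$ is non-empty.

\subsection{Local structure}
We call $M\in R_\bd$ \emph{transversal} if the evaluation map
\[
\bigoplus_jV_j\otimes\Hom_Q(V_j,M)\to M
\]
is injective.

\begin{lem}\label{local}
Let $M$ be transversal, and put $h_j=\dim\Hom_Q(V_j,M)$. There are
$h_j\times h_j$ matrices $Y_j$, whose entries together form part of a regular
system of parameters of $R_\bd$ at $M$, such that $f_j$ equals $\det Y_j$ up
to a unit.
\end{lem}

\begin{proof}
Write $d^{V_j}$ in block form, so that its value at $M$ consists of one
invertible block and three zero blocks. Let $Y_j$ be the Schur complement of
the invertible block. It takes values in
$\Hom(\Hom_Q(V_j,M),\Ext^1_Q(V_j,M))$. Its derivative at $M$ in the direction
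$\delta\in R_\bd$ sends $\varphi$ to the class of
$(\delta_\alpha\varphi)_\alpha$. Since the evaluation map is injective, the
maps $\delta_\alpha\varphi$ can be prescribed arbitrarily as $\varphi$ runs
through bases of all the spaces $\Hom_Q(V_j,M)$. So the differential of
$(Y_1,\dots,Y_r)$ is surjective.
\end{proof}

\begin{lem}\label{codim}
Fix $c\ge0$. If all $n_i$ are sufficiently large, the non-transversal points
lie in a closed subset of $R_\bd$ of codimension greater than $c$.
\end{lem}

\begin{proof}
Let $M$ be non-transversal. Choose bases of the spaces $\Hom_Q(V_j,M)$ and
list all their elements. Let $h$ be minimal such that the first $h$ of them
define a map $\varphi:W\to M$ which is not injective. Here $W$ is a direct sum
of $h$ of the $V_j$, possibly with repetitions.

Suppose that $h>c+1$. Then $M$ contains a direct sum $W_0$ of $c+1$ of the
$V_j$, and there are finitely many choices for $W_0$. The variety of points
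of $R_\bd$ together with an embedding of $W_0$ is an affine bundle over the
variety of injective graded linear maps. Its dimension is
$\dim R_\bd+\langle\bdim W_0,\bd\rangle=\dim R_\bd$. The group $\Aut_Q(W_0)$
acts freely on its fibres over $R_\bd$, so its image has codimension at least
$c+1$.

Suppose now that $h\le c+1$, and let $K=\ker\varphi\ne0$. If $K$ belonged to
${}^\perp T$, it would contain a simple subobject of the semisimple object
$W$. This would give a linear relation between basis elements of some
$\Hom_Q(V_j,M)$. So $K\notin{}^\perp T$, and by \eqref{gap} the vector
$\be=\bdim\varphi(W)$ satisfies $\langle\be,\bd\rangle\le-\min_in_i$. By
\eqref{univ}, the point $M$ lies in a closed subset of codimension at least
$\min_in_i+\langle\be,\be\rangle$. The vector $\be$ ranges over a finite set
which does not depend on $\bd$, so the lemma follows.
\end{proof}

\subsection{The splitting}

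\begin{prop}\label{splitting}
If all $n_i$ are sufficiently large, then $f$ is split.
\end{prop}

\begin{proof}
By Lemma \ref{codim}, we may assume that every component of the hypersurface
$f=0$ has transversal general points. Then $f$ is squarefree by Lemma
\ref{local}.

Let $\Gamma$ be the bipartite double of $Q$. It has vertices $x^-,x^+$ and an
arrow $z_x:x^-\to x^+$ for each vertex $x$ of $Q$, and an arrow $x^-\to y^+$
for each arrow $\alpha:x\to y$. Representations of $Q$ become representations
of $\Gamma$ by putting $z_x=\id$. The linear map
\[
(\varphi_x)\mapsto(M_\alpha\varphi_x-z_y\varphi_yV_\alpha)_{\alpha:x\to y}
\]
is a pencil $L_A(M,z)$, where $A_{x^-}$ is dual to the space of $V$ at $x$
and $A_{y^+}=\bigoplus_{\alpha:x\to y}A_{x^-}$. We have $A\in\cA$, because
$V\in{}^\perp T$.

Let $A^1,\dots,A^h$ be the distinct composition factors of $A$ in $\cA$. Up
to a scalar, $\det L_A$ is a product of positive powers of the
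$\det L_{A^l}$. By Theorem \ref{pencil}, the polynomial
$g=\prod_l\det L_{A^l}$ is split for large $n_i$. The substitution
$M_\alpha\mapsto z_y^{-1}M_\alpha$ identifies the open set where all $z_x$
are invertible with $R_\bd\times\prod_x\GL_{d_x}$. On this set $\det L_A$
equals $f$ up to a unit. Since $f$ is squarefree, it divides $g$ there.
Fedder's criterion for $g$ therefore implies Fedder's criterion for $f$ at
every point.
\end{proof}

\subsection{Strong $F$-regularity}
We will bound the codimension of the varieties $C$ of Lemma \ref{center}
independently of $\bd$. The reason for such a bound is that a normal space of
large dimension is spanned by perturbations of comparatively small rank.

\begin{lem}\label{rank}
Let $\pi$ be a linear map of rank at most $c$ defined on $U\otimes W$, and let
$\kappa\ge1$ be an integer. There is a subspace $L\subset U\otimes W$ with
$\pi(L)=\im\pi$, all of whose elements have rank at most
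$c/\kappa+\kappa^2+\kappa$.
\end{lem}

\begin{proof}
Call the subspaces $u\otimes W$ and $U\otimes w$ slices. Suppose first that
the image of every slice has dimension at most $\kappa$. Choose $u$ such that
$\pi_u=\pi(u\otimes\_)$ has maximal rank. As in \cite{Fl}, we have
$\pi_{u'}(\ker\pi_u)\subset\im\pi_u$ for all $u'$, since otherwise
$\pi_{u+tu'}$ would have larger rank for general $t$. Hence $\im\pi$ is
spanned by $\im\pi_u$ and the spaces $\pi(U\otimes w)$, where $w$ runs through
a basis of a complement of $\ker\pi_u$. So $\pi$ has rank at most
$\kappa^2+\kappa$.

In general, as long as the rank of $\pi$ exceeds $\kappa^2+\kappa$, we can
choose a slice whose image has dimension greater than $\kappa$, and divide the
target by this image. This happens at most $c/\kappa$ times. At most
$\kappa^2+\kappa$ further slices span what remains. Let $L$ be the sum of all
the chosen slices.
\end{proof}

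\begin{proof}[Proof of Theorem \ref{A}]
Let $\nu\ge1$ be an upper bound for the sum, over all arrows $\alpha$, of the
dimension of $V$ at the source of $\alpha$. Put $c_0=4\nu^2(2\nu+1)$. Choose
$N$ so large that Proposition \ref{splitting} applies, and that Lemma
\ref{codim} applies with $c=\max(c_0,r)$.

Lemma \ref{center} gives the compatible splitting, and shows that $Z_\bd$ is a
reduced complete intersection. The general point of each component is
transversal, so it contains $V$. The points containing $V$ form an irreducible
subset of $Z_\bd$, by the description in the proof of Lemma \ref{codim}. So
$Z_\bd$ is irreducible.

Suppose that $Z_\bd$ is not strongly $F$-regular. Let $C$ be as in Lemma
\ref{center}, of codimension $c$ in $R_\bd$, and let $M\in C$ be general.
Apply Lemma \ref{rank}, with $\kappa=2\nu$, to the restriction of
$R_\bd\to R_\bd/T_MC$ to the summand of each arrow. We obtain a complement $E$
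of $T_MC$ such that, for $\delta\in E$, every $\delta_\alpha$ has rank at most
$c/2\nu+4\nu^2+2\nu$. Then $d^V_{M+\delta}-d^V_M$ has rank at most
$(c+c_0)/2$. Consequently the polynomial $f(M+\delta)$ on $E$ has degree at
most $(c+c_0)/2$. By Lemma \ref{center} its degree is at least $c$. Thus
$c\le c_0$, and $M$ is transversal.

Take the matrices $Y_j$ of Lemma \ref{local}. Let $g$ be the product, over all
$j$, of the upper right minors of size $h_j-1$ of the $Y_j$. Near $M$, the
scheme $Z_\bd$ is smooth wherever $g\ne0$, so $g$ vanishes on $C$. Lemma
\ref{center} gives $f^{p-1}g\in\fm_M^{[p]}$. But $f^{p-1}g$ divides
$\prod_js(Y_j)^{p-1}$ in the local ring at $M$, and this product is not in
$\fm_M^{[p]}$ by Example \ref{minors}. This contradiction proves the theorem.
\end{proof}

\section{Castling transforms}\label{cast}

\subsection{Equivariant splittings}
In this section $G$ is a product of special linear groups, and $\St_G$ is its
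first Steinberg module, which is self-dual. The following notion is a variant
for pairs of Hashimoto's $G$-$F$-purity \cite{Ha2}.

\begin{dfn}
An invariant polynomial $f$ on a $G$-module $R$ is \emph{$G$-split} if there
is a $G$-equivariant polynomial map $\sigma:R\to\End(\St_G)$ such that
$\Delta(f^{p-1}\sigma)=\id$.
\end{dfn}

A diagonal entry of $\sigma$ shows that a $G$-split polynomial is split. The
property is preserved when a factor acting trivially is added to $G$, since
$\sigma$ can be tensored with an identity map.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $f$ on $R$ and $f'$ on $R'$ are $G$-split, then so is $ff'$ on
$R\times R'$.
\item Let $G=\SL(U)\times\SL(W)$. The constant $1$ on $\Hom(U,W)$ is
$G$-split. If $\dim U=\dim W$, then so is the determinant.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the product $\sigma\sigma'$ in $\End(\St_G)$.

For (2), after transposing we may assume that $u=\dim U\le w=\dim W$. Take two
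complete flags in $U$, with Pl\"ucker vectors $F_i,F_i'\in\Lambda^iU$, and two
complete flags in $W^*$, with Pl\"ucker vectors $E_i,E'_i\in\Lambda^iW^*$. The
vectors of top degree are fixed volume elements. For $Y\in\Hom(U,W)$ put
\[
s=\prod_{i=1}^{u-1}\langle E_i,YF_i\rangle\langle E'_i,YF'_i\rangle
\prod_{i=u}^{w}\langle E_i\cap E'_{w+u-i},YF_u\rangle ,
\]
where $\cap:\Lambda^iW^*\otimes\Lambda^{w+u-i}W^*\to\Lambda^uW^*$ is the
$\SL(W)$-equivariant meet. This expression is $G$-invariant, and it is linear
in each Pl\"ucker vector of non-maximal degree. Hence $s^{p-1}$ is an
invariant element of
\[
\St_G\otimes\St_G\otimes\kk[\Hom(U,W)]\simeq\End(\St_G)\otimes\kk[\Hom(U,W)].
\]
Since $s$ has degree $uw$ in $Y$, the endomorphism $\Delta(s^{p-1})$ is
constant and invariant, and so it is a scalar. For suitable coordinate flags,
$s$ is up to sign the polynomial of Example \ref{minors}. So this scalar is
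not zero. If $u=w$, then $s$ is divisible by $\det Y$.
\end{proof}

\subsection{The castling theorem}
Let $x$ be a vertex of a quiver without loops or multiple edges. Fix vector
spaces at the other vertices. Let $G_0$ be the product of their special linear
groups, let $R_0$ be the representation space for the arrows not incident with
$x$, and let $W$ be the direct sum of the spaces at the neighbours of $x$. Let
$U$ and $B$ be spaces of dimensions $u,v\ge1$ with $u+v=\dim W$. Put
\begin{align*}
R&=R_0\times\Hom(U,W), & G&=G_0\times\SL(U),\\
R^\vee&=R_0\times\Hom(W,B), & G^\vee&=G_0\times\SL(B).
\end{align*}
We denote points of $R$ by $(y,a)$ and points of $R^\vee$ by $(y,b)$.

The $\SL(U)$-invariants in $a$ and the $\SL(B)$-invariants in $b$ both form
the homogeneous coordinate ring of the Grassmannian $\Gr=\Gr_u(W)$. This gives
an $\SL(W)$-equivariant ring isomorphism $h\mapsto h^\vee$, the castling
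transform of \cite{SK}. We say that $h$ has \emph{weight} $k$ if it has degree
$ku$ in $a$, or equivalently if $h^\vee$ has degree $kv$ in $b$. In terms of a
decomposition $W=U\oplus W''$, we then have
\begin{equation}\label{dual}
h^\vee(b)=\det(b'')^k\,h(a_z)\qquad\text{for}\quad
a_z=\begin{pmatrix}1\\z\end{pmatrix},\quad b=(-b''z,\ b'').
\end{equation}
We use the same notation for polynomials with coefficients in $\kk[R_0]$.

\begin{thm}\label{castling}
Let $f$ be a $G$-split polynomial on $R$ of weight $k\le u$. Then $f^\vee$ is
$G^\vee$-split.
\end{thm}

Let $\cS$ be the tautological subbundle on $\Gr$. We need the following lifting
property.

\begin{lem}\label{kernel}
For $\mu,\ell\ge0$, the multiplication map
\[
H^0(\Gr,\cO(\mu))\otimes S^\ell(W^*\otimes B)\to
H^0\bigl(\Gr,\cO(\mu)\otimes S^\ell(\cS^*\otimes B)\bigr)
\]
is surjective, and its kernel has a good filtration for $\GL(W)\times\GL(B)$.
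\end{lem}

\begin{proof}
Filter both sides by the Cauchy filtration. By Kempf's vanishing theorem, the
maps on the factors are
\[
\nabla_{(\mu^u)}W^*\otimes\nabla_\lambda W^*\otimes\nabla_\lambda B\to
\nabla_{\lambda+(\mu^u)}W^*\otimes\nabla_\lambda B .
\]
Here the target is zero if $\lambda$ has more than $u$ parts. Otherwise the
map is non-zero, and the highest weight of the target is the highest weight of
the source, where it has multiplicity one. The map is then the projection onto
the top factor of a good filtration of the source \cite[II.4.16]{Ja}. In both
cases it is surjective, and its kernel has a good filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{castling}]
The two spaces are related by the equation $ba=0$. In the manner of Dwork
\cite{Dw}, we introduce a variable $\ve\in\Hom(B,U)$ dual to this equation,
and later trade it for derivatives.

\emph{Step 1: adding $b$ and $\ve$.}
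By Lemma \ref{basic}, $f$ is $(G\times\SL(B))$-split as a polynomial in
$(y,a,b,\ve)$. Let $\sigma$ be a corresponding map. It takes values in
$\End(\St_U)\otimes\End(\St_{G^\vee})$, where $\St_U=\St_{\SL(U)}$. Put
\[
\ell=(p-1)uv,\qquad\mu=(p-1)(u-k)\ge0 .
\]
Passing to a homogeneous component, we may assume that $\sigma$ has degree
$\ell$ in $\ve$ and degree $\ell+\mu u$ in $a$. Then $F=f^{p-1}\sigma$
satisfies
\[
F(y,ag,b,g^{-1}\ve)=\det(g)^{(p-1)u}\,g^{-1}F(y,a,b,\ve)\,g
\qquad(g\in\GL(U)),
\]
where on the right $g$ acts on $\St_U$.

\emph{Step 2: taking the trace over $\St_U$.}
Let $\tau$ be the partial trace of $\sigma$ over $\St_U$. We claim that
\begin{equation}\label{gauge}
\Delta_{y,z,b,\ve}\bigl(f(y,a_z)^{p-1}\tau(y,a_z,b,\ve)\bigr)\in\kk^*\cdot\id .
\end{equation}
For $E\in\End(\St_U)$, consider the function
\[
I(E)=\Delta_g\bigl(\det(g)^{(p-1)u}g^{-1}Eg\bigr)
\]
on $\GL(U)$. By \eqref{change}, $I(\gamma^{-1}E\gamma)(g)=I(E)(\gamma g)$ for
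$\gamma\in\GL(U)$. The entries of $I(E)$ are $p$-th powers. Differentiating in
$\gamma$ therefore shows that $I$ kills all commutators with the Lie algebra.
Since $\St_U$ is simple over the Lie algebra, these commutators span the
kernel of the trace. Thus $I(E)=\tr(E)\,I_0$ for a function $I_0$ which is
invariant under left translation, and hence constant.

The substitution $(z,g,\ve)\mapsto(a_zg,g^{-1}\ve)$ is birational, with
Jacobian determinant $\det(g)^v\det(g)^{-v}=1$. So the equation $\Delta F=\id$
says that the tensor product of $I_0$ with the left hand side of \eqref{gauge}
is the identity. This proves the claim.

\emph{Step 3: construction of $\sigma^\vee$.}
We have $\tau(y,ag,b,g^{-1}\ve)=\det(g)^\mu\tau(y,a,b,\ve)$. So $\tau$ defines
a $G^\vee$-invariant element of
\[
H^0\bigl(\Gr,\cO(\mu)\otimes S^\ell(\cS^*\otimes B)\bigr)\otimes
\kk[R^\vee]\otimes\End(\St_{G^\vee}).
\]
The last two factors have good filtrations. By Lemma \ref{kernel} and Section
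\ref{good}, the element $\tau$ lifts to a $G^\vee$-invariant tensor
$\sum_\nu h_\nu\otimes P_\nu\otimes\Theta_\nu$, so that
\[
\tau=\sum_\nu h_\nu(a)\,P_\nu(a\ve)\,\Theta_\nu(y,b).
\]
Here $h_\nu$ has weight $\mu$, and $P_\nu$ is a form of degree $\ell$ on
$\Hom(B,W)$. The trace pairing identifies $\Hom(B,W)$ with the dual of
$\Hom(W,B)$. So $P_\nu$ defines a differential operator $P_\nu(\partial_b)$
with constant coefficients. Put
\[
\sigma^\vee=\sum_\nu h_\nu^\vee(b)\cdot\bigl(P_\nu(\partial_b)\Theta_\nu\bigr)(y,b).
\]
This is a $G^\vee$-equivariant polynomial map $R^\vee\to\End(\St_{G^\vee})$.

\emph{Step 4: replacing $\ve$ by derivatives.}
Put $s=ba_z$. The passage from the coordinates $(z,b)$ to $(z,s,b'')$ has
Jacobian determinant $1$. We claim that, for fixed $z$, every form $P$ of
degree $\ell$ and every polynomial $\Theta(b)$ satisfy
\begin{equation}\label{parts}
\Delta_{s,b'',\ve}\bigl(P(a_z\ve)\,\Theta\bigr)\big|_{s=0}
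=(-1)^{uv}\,\Delta_{b''}\bigl((P(\partial_b)\Theta)|_{s=0}\bigr).
\end{equation}
Use the decomposition $W=\im a_z\oplus W''$. Then $b=(s,b'')$, a point of
$\Hom(B,W)$ is a pair $(e',e'')$, and $a_z\ve=(\ve,0)$. The entries of $e'$ and
$e''$ correspond to the derivatives with respect to the entries of $s$ and
$b''$. It suffices to treat a monomial $P$, and there are three cases.
\begin{itemize}
\item If $P$ involves $e''$, then $P(a_z\ve)=0$. The right hand side vanishes
because $\Delta_{b''}$ kills derivatives in $b''$.
\item If $P$ contains the $p$-th power of an entry of $e'$, then
$P(\partial_b)=0$. Also $\Delta_\ve P(\ve,0)=0$, because $P$ has degree
$(p-1)uv$.
\item The only remaining monomial is the product of the $(p-1)$-st powers of
all $uv$ entries of $e'$. For it, $\Delta_\ve P(\ve,0)=1$ and
$P(\partial_b)=(-1)^{uv}\Delta_s$.
\end{itemize}
This proves \eqref{parts}. The factors $f(y,a_z)$ and $h_\nu(a_z)$ do not
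involve $b$ or $\ve$. Writing \eqref{gauge} in the new coordinates and setting
$s=0$, we therefore obtain
\begin{equation}\label{restricted}
\Delta_{y,z,b''}\Bigl(f(y,a_z)^{p-1}\sum_\nu h_\nu(a_z)\,
(P_\nu(\partial_b)\Theta_\nu)|_{s=0}\Bigr)\in\kk^*\cdot\id .
\end{equation}

\emph{Step 5: conclusion.}
On $s=0$ we have $b=(-b''z,b'')$. The map $(z,b'')\mapsto b$ is birational,
with Jacobian determinant $J=\pm\det(b'')^u$. We have $(p-1)k+\mu=(p-1)u$. By
\eqref{dual}, the argument of $\Delta$ in \eqref{restricted} is therefore
$J^{1-p}(f^\vee)^{p-1}\sigma^\vee$. Now \eqref{change} shows that
$\Delta_{y,b}((f^\vee)^{p-1}\sigma^\vee)$ is a non-zero multiple of the
identity.
\end{proof}

\section{Dynkin quivers}\label{dynkin}

In this section $Q$ is a disjoint union of Dynkin quivers. We put
$\kappa(Q)=2$ if all components have type $A$, and $\kappa(Q)=3$ otherwise.
Let $\bd$ be sincere, with generic representation $\bigoplus_iT_i^{n_i}$,
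where the $T_i$ are pairwise non-isomorphic indecomposables. Let
$f=f_1\cdots f_r$ be a product of pairwise non-proportional irreducible
semi-invariants. By Section \ref{SI} we have $f_j=c^{V_j}$, with $V_j$ simple
in ${}^\perp T$.

\subsection{Bounds on the weights}

\begin{prop}\label{weight}
Let $x$ be a source, and let $k$ be the weight of $f$ at $x$. If all
$n_i\ge\min(r,\kappa(Q))$, then $k\le d_x$.
\end{prop}

\begin{proof}
The definition of $c^V$ shows that $k=\sum_j\dim(V_j)_x$. This number does not
depend on the $n_i$. It therefore suffices to assume that all $n_i=1$, and to
prove that $k\le rd_x$ and $k\le\kappa(Q)d_x$.

For the first inequality we show that $\bdim V_j\le\bd$. The hypersurface
$f_j=0$ has a dense orbit. A point $M$ of this orbit satisfies
$\dim\Ext^1_Q(M,M)=1$, and there is a non-zero map $V_j\to M$, with image $I$
say. If this map had a non-zero kernel, \eqref{gap} would give
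$\langle\bdim I,\bd\rangle\le-1$, and hence $\dim\Ext^1_Q(I,M)\ge2$. But
$\Ext^1_Q(I,M)$ is a quotient of $\Ext^1_Q(M,M)$. So $V_j$ embeds in $M$.

For the second inequality, write $R_\bd=R_0\times\Hom(U,W)$ as in Section
\ref{cast}, and write $T=(F,a_T)$. Put $f_F(a)=f(F,a)$. The representation $F$
is rigid, so the action map $(g,a)\mapsto g(F,a)$ to $R_\bd$ is smooth. It
pulls $f$ back to a unit times $f_F$. Hence $f_F$ is squarefree.

Write $T=T'\oplus T''$, where $T''$ is the sum of the summands which vanish at
$x$. Accordingly $W=W'\oplus W''$ and $a=(a',a'')$, with $a_T''=0$. Scaling
$T''$ is an automorphism of $T$, and $f(T)\ne0$, so this scaling leaves $f$
invariant. It fixes $F$ and $a'$, and it scales $a''$. Therefore $f_F$ depends
only on $a'$.

The Lie algebra $\End(U)\times\End_Q(F)$ acts on $\Hom(U,W)$ by linear vector
fields, each of which multiplies $f_F$ by a scalar. These fields span the
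tangent space at $a_T$, because $T$ is rigid. Restrict them to $a''=0$ and
project them to $\Hom(U,W')$. The resulting linear vector fields have the same
two properties. Suitable ones among them have a non-zero determinant, of degree
$d_x\dim W'$. This determinant vanishes at every smooth point of the
hypersurface $f_F=0$, so it is divisible by $f_F$. Comparing degrees gives
$k\le\dim W'$.

Let $T_i$ be a summand of $T'$. Let $u_i\ge1$ be its dimension at $x$, and let
$w_i$ be the sum of its dimensions at the neighbours of $x$. The scalar product
of two positive roots is at least $-1$. Hence $2u_i-w_i\ge-1$, and so
$w_i\le3u_i$. In type $A$ we have $w_i\le2\le2u_i$. Summing over $i$ gives
$\dim W'\le\kappa(Q)d_x$.
\end{proof}

Now let $x$ be a sink. Write $R_\bd=R_0\times\Hom(W,B)$, and let $k$ be the
weight of $f$ at $x$.

\begin{lem}\label{corank}
Suppose that $f$ is split and that $u=\dim W-\dim B\ge0$. Let $C$ be a component
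of the locus where $Z_\bd$ is not strongly $F$-regular. If $b:W\to B$ has corank
$\gamma>0$ at the general point $M$ of $C$, then $k\ge u+\gamma$.
\end{lem}

\begin{proof}
Write $B=\im b\oplus B'$, and let $\lambda$ be the one-parameter subgroup which
scales $B'$. It fixes $M$, preserves $C$, and acts on $R_\bd$ with weights $0$
and $1$. Choose a $\lambda$-stable complement $E$ of $T_MC$. The variety $C$ lies
in the locus of corank at least $\gamma$, whose normal space at $M$ is
$\Hom(\ker b,B')$. So the subspace of $E$ of weight $1$ has dimension at least
$\gamma(u+\gamma)$. The restriction of $f$ to $M+E$ is homogeneous of degree
$k\gamma$ in the coordinates on this subspace. Lemma \ref{center} now gives
$k\gamma\ge\gamma(u+\gamma)$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Assume that all $n_i\ge\min(r,\kappa(Q))$, and put $G=\prod_x\SL_{d_x}$. We show
that $f$ is $G$-split and that $Z_\bd$ is strongly $F$-regular. This suffices, by
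Lemma \ref{center}: the scheme $Z_\bd$ is contracted to the origin by a
one-parameter subgroup, so it is irreducible as soon as it is normal. For the last
assertion of the theorem, restrict to the support of the dimension vector and take
$r=1$.

We use induction on the number of vertices. The hypothesis on the multiplicities
is inherited when a vertex is deleted, because the generic representation
restricts to the generic representation. Let $x$ be a sink, with the notation of
Lemma \ref{corank}. If $f$ depends on $b$, then $u\ge0$. So there are three cases.

\emph{Case 1: $f$ does not depend on $b$.} Then $f$ is $G$-split by induction and
Lemma \ref{basic}. The scheme $Z_\bd$ is the product of an affine space with the
corresponding subscheme of $R_0$, which is strongly $F$-regular by induction.

\emph{Case 2: $f$ depends on $b$, and $u=0$.} Then one of the $f_j$ is $\det b$,
the others are functions on $R_0$, and $k=1$. Again $f$ is $G$-split by induction
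and Lemma \ref{basic}. We have $Z_\bd=Z_0\times\{\det b=0\}$, where $Z_0$ is
strongly $F$-regular. The square matrices of corank one are covered by open
subsets of affine spaces. So $Z_\bd$ is strongly $F$-regular at the points where
$b$ has corank one. By Lemma \ref{corank}, it is strongly $F$-regular everywhere.

\emph{Case 3: $f$ depends on $b$, and $u\ge1$.} Reverse the arrows at $x$, and
replace $d_x$ by $u$. The reflection functor at $x$ shows that the new generic
representation has the same multiplicities $n_i$. We have $f_j=g_j^\vee$ for
pairwise non-proportional irreducible semi-invariants $g_j$ on the new
representation space. We claim that our assertion for $g=g_1\cdots g_r$ implies the
assertion for $f$.

By Proposition \ref{weight} we have $k\le u$. So $f$ is $G$-split by Theorem
\ref{castling}. The locus in $Z_\bd$ where $b$ is surjective, and the locus in the
zero scheme of the $g_j$ where $a$ is injective, are Zariski locally trivial
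principal bundles for $\GL(B)$ and $\GL(U)$ over one and the same subscheme of
$R_0\times\Gr$. Hence $Z_\bd$ is strongly $F$-regular where $b$ is surjective.
Since $k\le u$, Lemma \ref{corank} shows that it is strongly $F$-regular
everywhere. This proves the claim.

Now run repeatedly through an admissible sequence of sinks. If Case 3 occurred at
every step, all Coxeter transforms of $\bd$ would be positive. Their sum over one
period would be a non-zero vector fixed by the Coxeter transformation, and no such
vector exists in Dynkin type. So after finitely many reflections we reach Case 1 or
Case 2. \qed

\begin{example}\label{sharp}
Consider the semi-invariants \eqref{D4}. The generic representation is the $n$-th
power of one indecomposable. All three determinants vanish on the locus where
$(X_1|X_2|X_3)$ is not surjective, which has codimension $n+1$.

For $n=1$, the first two determinants also vanish when $X_1=0$ and $X_2,X_3$ are
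independent. For $n=2$, all three also vanish when the images of the $X_i$ are
three planes which contain a common line and span $\kk^4$. So for $(r,n)=(2,1)$ and
for $(r,n)=(3,2)$, the scheme $Z_\bd$ is not irreducible of codimension $r$.
\end{example}

\section{Characteristic zero}\label{zero}

We use the following theorem of Ma and Schwede \cite{MS}. Let $S$ be a local domain
of mixed characteristic $(0,p)$, essentially of finite type over $\mathbb Z$. If
$S/pS$ is $F$-rational, then $S[1/p]$ has rational singularities.

\begin{proof}[Proof of Corollary \ref{C}]
The $T_i$ and the $V_j$ are defined over a finitely generated subring $\cO$ of
$\kk$, which we may take to be smooth over $\mathbb Z$. By \eqref{gap}, the
simplicity of $V_j$ means that its quiver Grassmannians are empty for all dimension
vectors $\be\ne0,\bdim V_j$ with $\langle\be,\bdim T\rangle=0$. This condition holds
on a non-empty open subset of $\operatorname{Spec}\cO$. The same is true of the
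conditions $V_j\in{}^\perp T$ and $\Hom_Q(V_j,V_l)=0$ for $j\ne l$, and, in the
Dynkin case, of the hypotheses of Theorem \ref{B}. Fix a closed point $\xi$ at which
they all hold, and let $p$ be its residue characteristic. Let $N$ be given by Theorem
\ref{A} or Theorem \ref{B} over an algebraic closure of the residue field of $\xi$.

Suppose that all $n_i\ge N$. Let $S$ be the local ring of
$\cO[R_\bd]/(f_1,\dots,f_r)$ at the origin of the fibre over $\xi$. This fibre has
codimension $r$. So a regular system of parameters $p,t_1,\dots,t_s$ of $\cO_\xi$ is
a regular sequence on $S$. The quotient by this sequence is Gorenstein and strongly
$F$-regular, and hence $F$-rational. As $F$-rationality deforms
\cite[Theorem 4.2]{HH2}, the ring $S/pS$ is $F$-rational. In particular $S/pS$ and
$S$ are domains.

By the theorem of Ma and Schwede, the generic fibre is a complete intersection with
rational singularities near the origin. The same then holds over $\kk$. Since $Q$ is
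acyclic, a one-parameter subgroup contracts $Z_\bd$ to the origin, and the assertion
follows at every point.
\end{proof}

\end{document}
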